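\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mR}{\mathcal{R}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}

\title[Multipliers for functions of fixed $K$-type]
{A short proof of the multiplier theorem for functions of fixed $K$-type on $SL(2,\RR)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $L^p$ spectral multiplier theorem of Ricci and Wr\'obel
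for the sublaplacian on functions of $K$-type $n$ on $SL(2,\RR)$. It needs no estimates
for spherical functions, and it shows that the constant in the theorem grows at most
polynomially in $n$.
\end{abstract}
\maketitle

\section{Introduction}

Let $G=SL(2,\RR)$, and regard the matrices
\[
X=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
Y_1=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
Y_2=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
as left-invariant vector fields on $G$. The first one generates $K=SO(2)$, whose elements
we write as $u_\theta=\exp(\theta X)$. For $n\in\frac12\ZZ$, the $L^p$ functions of
$K$-type $n$ form the space
\[
V_n^p=\big\{f\in L^p(G): f(xu_\theta)=e^{in\theta}f(x)\big\}.
\]
The orthogonal projection $\mP_n$ onto $V_n^2$ commutes with the self-adjoint closure of
the sublaplacian $L=-Y_1^2-Y_2^2$. Let $L_n$ be the part of $L$ in $V_n^2$. Our subject is
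the $L^p$-boundedness of
\[
T_m=m(L_n)\mP_n .
\]

The operator $L_0$ is the Laplacian of the hyperbolic plane. Clerc and Stein \cite{CS}
found that its $L^p$ multipliers extend holomorphically to a strip. Sufficient conditions
of Mikhlin--H\"ormander type on that strip are due to Stanton and Tomas \cite{ST}, Taylor
\cite{Tay}, Anker \cite{An} and Ionescu \cite{Io}, among others.

The theorem for arbitrary $n$, where $L_n$ may also have eigenvalues, was proved by Ricci
and Wr\'obel \cite[Theorem 5.3]{RW}. They cut the kernel into a discrete, a local and a
global part. These are estimated through bounds for Jacobi polynomials, a Bessel expansion
and a Harish-Chandra expansion of the spherical functions, combined respectively with the
Kunze--Stein phenomenon, transference and Herz's principle. Rana and Ruzhansky \cite{RR}
use the same three-part scheme for pseudo-differential operators. Our main result,
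Theorem \ref{thm:main}, is the theorem of \cite{RW} with an improved constant, and its
proof uses none of these tools.

The idea is as follows. Write the points of the spectrum as $n^2+\frac14+\la^2$. An even
entire function of $\la$ of exponential type $R$ has a kernel supported in a ball of radius
$R$. The norm of the corresponding operator on $L^p$ is therefore controlled by the size
of the function on the spectrum, and the problem becomes one of approximation in one
variable. The eigenvalues of $L_n$ correspond to imaginary $\la$ outside the strip, where
the usual approximants may grow exponentially with $R$. We correct the approximants at
these points by Lagrange interpolation. On the real line the correction is of the same
order as the error already present, so the discrete series costs no separate $L^p$ estimate.

This correction (Proposition \ref{pro:approx}) is our contribution; the framework is
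known. The use of finite propagation speed comes from Cheeger, Gromov and Taylor
\cite{CGT} and Taylor \cite{Tay}, and Anker \cite{An} argues with supports and the
Plancherel formula in a similar way. Near the identity we follow H\"ormander's $L^2$ method
\cite{Ho}; see \cite{SW,MMV} for versions based on the wave equation. Lemmas
\ref{lem:small} and \ref{lem:large} are estimates of the classical Jackson--Bernstein kind
\cite{Ach}. Damping by products of factors $\sin(az)/(az)$, as in Lemma
\ref{lem:lagrange}, is an old device, found for instance in \cite{In}.

Section \ref{sec:pre} fixes the notation and recalls some textbook facts. Section
\ref{sec:sph} states the Plancherel formula and derives the kernel estimates. The
approximants are built in Section \ref{sec:approx}, and the theorem is stated and proved
in Section \ref{sec:mult}.

A word on the dependence on $n$, which matters for joint multipliers of $L$ and $-iX$.
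In \cite{RW} the discrete and local parts have polynomial bounds, while the global part is
controlled by $\Gamma(Cn^2)$, and the authors ask whether polynomial growth is possible.
We obtain $C_p(1+|n|)^{6|1/p-1/2|}$ for the whole operator. We do not claim that this
exponent is optimal.

\section{Preliminaries}\label{sec:pre}

\subsection{General notation}

We fix $n\in\frac12\ZZ$ and $p\in(1,\infty)\setminus\{2\}$, and put
\[
\delta=\delta(p)=\Big|\frac1p-\frac12\Big|\in\Big(0,\frac12\Big),\qquad
r_n=\frac1{1+|n|},\qquad w_r(\la)=(1+r|\la|)^{-2}.
\]
Constants implied by $\lesssim$ depend at most on $p$. As in \cite{RW}, we let
\begin{gather*}
\gamma(s)=s(1-s),\qquad S_t=\{s\in\CC:|\Real s-\tfrac12|\le t\},\\
D_n=\{s\in|n|+\ZZ:1\le s\le|n|\}.
\end{gather*}
The Fourier transform on $\RR$ is $\hat f(t)=\int f(\la)e^{-it\la}\,d\la$.

Let $\mE_R$ be the space of even entire functions of exponential type at most $R$ that
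are bounded and integrable on $\RR$. For $H\in\mE_R$, the theorems of Paley--Wiener and
Phragm\'en--Lindel\"of \cite[Chapter 6]{Bo} give
\begin{align}
H(\la)&=\frac1\pi\int_0^R\hat H(t)\cos(t\la)\,dt,&&\la\in\CC,\label{eq:PW}\\
|H(i\sigma)|&\le e^{R\sigma}\sup_{\RR}|H|,&&\sigma\ge0.\label{eq:PL}
\end{align}

We also need the Calder\'on--Zygmund theorem, in the form obtained by applying
\cite[Chapter III, Th\'eor\`eme 2.4]{CW} to the adjoint operator.

\begin{thm}\label{thm:CZ}
Let $(M,d)$ be a metric space with a doubling measure, and let $T$ be the integral operator
with kernel $k\in L^2(M\times M)$. Suppose that $\|T\|_{2\to2}\le C_0$ and
\[
\int_{d(x,y)>2d(x,x')}|k(x,y)-k(x',y)|\,dy\le C_0,\qquad x,x'\in M.
\]
If $2<p<\infty$, then $\|T\|_{p\to p}\le CC_0$, where $C$ depends only on $p$ and the
doubling constant.
\end{thm}

\subsection{The group $G$}

The quotient $G/K$ is the hyperbolic plane of curvature $-1$, and $Y_1,Y_2$ project to an
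orthonormal pair. Let $d(x,y)$ be the distance from $xK$ to $yK$, and put $|x|=d(x,e)$, so
that $d(x,y)=|y^{-1}x|$. We normalize the Haar measure, which is bi-invariant, so that it
projects to the hyperbolic area. Then $B_R=\{x\in G:|x|\le R\}$ has measure
$2\pi(\cosh R-1)$.

The group $NA$ of upper triangular elements with positive diagonal acts simply transitively
on $G/K$, and we identify the two. The metric on $NA$ is then left-invariant, with
orthonormal frame $Y_1+X,\,Y_2$. Restriction to $NA$ maps $V_n^p$ isometrically onto
$L^p(NA)$. The projection $\mP_n$ is an average of right translations by $K$ against a
character, hence a contraction on $L^p(G)$.

We write $\mR_xf(y)=f(yx)$ and $f*\Phi(x)=\int_Gf(y)\Phi(y^{-1}x)\,dy$. With
$\nabla=(Y_1,Y_2)$, we have $\langle Lf,g\rangle=\int\nabla f\cdot\nabla\bar g$ whenever
$f$ is in the domain of $L$ and $g,\nabla g\in L^2(G)$.

\section{Spherical analysis on a fixed $K$-type}\label{sec:sph}

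\subsection{The Plancherel formula}

Put
\[
\Gamma_n=\{s-\tfrac12:s\in D_n\},\qquad \Lambda_n=\RR\cup i\Gamma_n\cup(-i\Gamma_n).
\]
Thus $\Gamma_n$ is an initial segment, possibly empty, of $\frac12,\frac32,\dots$ or of
$1,2,\dots$, and its elements are smaller than $|n|$. Define a measure $\mu_n$ on
$\Lambda_n$ by
\[
\int H\,d\mu_n=\frac1{2\pi}\int_0^\infty H(\la)\nu_n(\la)\,d\la
+\frac1{2\pi}\sum_{\sigma\in\Gamma_n}\sigma H(i\sigma),
\]
where $\nu_n(\la)=\la\tanh\pi\la$ if $n\in\ZZ$, and $\nu_n(\la)=\la\coth\pi\la$ otherwise.
Our only input from representation theory is the classical Plancherel formula of $G$
\cite{HC,Tak}, restricted to one $K$-type.

\begin{pro}\label{pro:planch}
The spectrum of $L_n$ is $\{n^2+\frac14+\la^2:\la\in\Lambda_n\}$. For an even bounded Borel
function $H$ on $\Lambda_n$, set
\[
T(H)=H\Big(\sqrt{L_n-n^2-\tfrac14}\Big)\mP_n .
\]
If $H\in L^2(\mu_n)$, then $T(H)f=f*\Phi_H$ for $f\in L^1\cap L^2$, where
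\[
\Phi_H(u_\psi xu_\theta)=e^{in(\psi+\theta)}\Phi_H(x),\qquad
\|\Phi_H\|_2=\|H\|_{L^2(\mu_n)}.
\]
Moreover, $T(H_1)\Phi_H=\Phi_{H_1H}$ for every even bounded Borel function $H_1$.
\end{pro}

Since $\nu_n(\la)\le1+\la$ and $\sum_{\sigma\in\Gamma_n}\sigma\le r_n^{-2}$, we have
\begin{equation}\label{eq:mass}
\int(1+r|\la|)^{-3}\,d\mu_n(\la)\lesssim r^{-2},\qquad 0<r\le r_n.
\end{equation}
By the spectral theorem and Fatou's lemma,
\begin{equation}\label{eq:fatou}
\|T(H)\|_{p\to p}\le\liminf_k\|T(H_k)\|_{p\to p}
\end{equation}
whenever $H_k\to H$ pointwise and boundedly on $\Lambda_n$.

\subsection{Estimates for kernels}

The first lemma expresses finite propagation speed. We include the standard energy
argument.

\begin{lem}\label{lem:supp}
If $H\in\mE_R\cap L^2(\mu_n)$, then $\Phi_H$ vanishes outside $B_R$.
\end{lem}

\begin{proof}
Let $f$ be smooth and supported in $B_\ve$, and put $c=n^2+\frac14$. The function
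$v(t)=T(\cos(t\,\cdot))f$ satisfies $v''=(c-L)v$, $v(0)=\mP_nf$ and $v'(0)=0$. Let
$\varrho(x)=\min\{(|x|-\ve)_+,R\}$, so that $|\nabla\varrho|\le1$. For $a>0$ set
\[
E(t)=\int_Ge^{2a\varrho}\big(|v'|^2+|\nabla v|^2+|v|^2\big).
\]
Integration by parts gives
\[
E'=2\Real\int_Ge^{2a\varrho}\,\bar v'\big((c+1)v-2a\nabla\varrho\cdot\nabla v\big)
\le(2a+c+1)E.
\]
Hence $e^{2aR}\int_{|x|\ge R+\ve}|v(t)|^2\le e^{(2a+c+1)t}E(0)$, and $E(0)$ does not depend
on $a$. Letting $a\to\infty$, we see that $v(t)$ is supported in $B_{R+\ve}$ for
$0\le t<R$. By \eqref{eq:PW}, so is $f*\Phi_H$. Now let $f$ run through an approximate
identity.
\end{proof}

\begin{lem}\label{lem:block}
Let $0<r\le r_n$, and let $H\in\mE_R$ satisfy $|H|\le w_r$ on $\Lambda_n$. Then
\begin{equation}\label{eq:block}
\|T(H)\|_{p\to p}\lesssim\big(r^{-2}e^{R}\big)^{\delta}.
\end{equation}
If $R=r$, then also
\begin{equation}\label{eq:holder}
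\|\mR_x\Phi_H-\mR_{x'}\Phi_H\|_1\lesssim\big(d(x,x')/r\big)^{1/2},\qquad x,x'\in NA.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:mass}, $\|\Phi_H\|_2\lesssim r^{-1}$. Lemma \ref{lem:supp} and the
Cauchy--Schwarz inequality give $\|\Phi_H\|_1\lesssim r^{-1}e^{R/2}$, which bounds $T(H)$
on $L^1$ and on $L^\infty$. Since $\|T(H)\|_{2\to2}\le1$, the Riesz--Thorin theorem yields
\eqref{eq:block}.

For \eqref{eq:holder}, put $q(\la)=d(x,x')(r^{-1}+|\la|)$. Write $H=H_1+H_2$, where $H_1$
is $H$ on $\{q\le1\}$ and $0$ elsewhere. A unit vector in the Lie algebra of $NA$ has the
form $Z=\alpha(Y_1+X)+\beta Y_2$ with $\alpha^2+\beta^2=1$, so
\[
\|Z\Phi_{H_1}\|_2\le\|L^{1/2}\Phi_{H_1}\|_2+|n|\,\|\Phi_{H_1}\|_2
\le2\big\|(r^{-1}+|\la|)H_1\big\|_{L^2(\mu_n)}.
\]
Integrate this along the geodesic from $x$ to $x'$ in $NA$, and use the triangle
inequality for $\Phi_{H_2}$. With \eqref{eq:mass}, this gives
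\begin{align*}
\|\mR_x\Phi_H-\mR_{x'}\Phi_H\|_2
&\le2\|qH_1\|_{L^2(\mu_n)}+2\|H_2\|_{L^2(\mu_n)}\\
&\le4\|q^{1/2}H\|_{L^2(\mu_n)}\lesssim\big(d(x,x')/r\big)^{1/2}r^{-1}.
\end{align*}
The function on the left is supported in two translates of $B_r$, of total measure
$\lesssim r^2$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Approximation by entire functions}\label{sec:approx}

In this section $F$ is an even function on the union of the strip $|\Ima\la|\le\delta$ and
the finite set $\pm i\Gamma_n$; the two are disjoint because $\delta<\frac12$. We assume
that $F$ is holomorphic inside the strip, that $F,F',F''$ are continuous on the closed
strip, and that
\begin{equation}\label{eq:hyp}
\begin{aligned}
|F^{(k)}(\la)|&\le(1+|\la|)^{-k},&&|\Ima\la|\le\delta,\quad k=0,1,2,\\
|F(i\sigma)|&\le1,&&\sigma\in\Gamma_n.
\end{aligned}
\end{equation}
We also assume that $F,F',F''$ decay rapidly in the strip; no constant will depend on the
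rate. Fix a smooth even function $\chi$ that equals $1$ on $[-\frac12,\frac12]$ and
vanishes outside $(-1,1)$.

\subsection{Local approximation}

Let $\hat\phi=\chi$ and $\phi_r(\la)=r\phi(r\la)$. The convolution $F_r=F*\phi_r$, taken on
$\RR$, extends to an element of $\mE_r$.

\begin{lem}\label{lem:small}
If $0<r\le r_n$, then $|F-F_r|\lesssim w_r$ on $\Lambda_n$. Moreover, $F_r\to0$ uniformly
on $\Lambda_n$ as $r\to0$.
\end{lem}

\begin{proof}
Since $\phi$ is even and has integral $1$, for real $\la$ we have
\[
F_r(\la)-F(\la)=\frac12\int_\RR\big(F(\la+\xi)+F(\la-\xi)-2F(\la)\big)\phi_r(\xi)\,d\xi.
\]
The second difference is at most $4$ in modulus. It is also $\lesssim\xi^2/\la^2$, by
Taylor's formula if $|\xi|\le|\la|/2$ and trivially otherwise. So
$|F-F_r|\lesssim\min\{1,(r\la)^{-2}\}\lesssim w_r$ on $\RR$. For $\sigma\in\Gamma_n$ we
have $r\sigma\le1$; thus $w_r(i\sigma)\ge\frac14$, while $|F_r(i\sigma)|\lesssim1$ by
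\eqref{eq:PL}. The last claim follows from \eqref{eq:PL} and
$\sup_\RR|F_r|\le r\|\phi\|_\infty\|F\|_{L^1(\RR)}$.
\end{proof}

\subsection{Global approximation}

For integers $j\ge1$ put
\[
b_j=j^{-2}e^{-\delta j},\qquad \chi_j(t)=\chi\big((|t|-j+1)_+\big),
\]
and define $Q_j\in\mE_j$ by $\hat Q_j=\chi_j\hat F$.

\begin{lem}\label{lem:large}
For $j\ge1$,
\begin{align}
|F(\la)-Q_j(\la)|&\lesssim b_j(1+|\la|)^{-2},&&\la\in\RR,\label{eq:real}\\
|F(i\sigma)-Q_j(i\sigma)|&\lesssim b_je^{j\sigma},&&\sigma\in\Gamma_n.\label{eq:imag}
\end{align}
\end{lem}

\begin{proof}
Integrating by parts twice and then shifting the contour, we get
\[
\hat F(t)=-t^{-2}e^{-\delta t}\int_\RR F''(\xi-i\delta)e^{-it\xi}\,d\xi,\qquad t>0.
\]
Let $\eta_j(t)=(1-\chi_j(t))t^{-2}e^{-\delta t}$ for $t>0$, and $\eta_j(t)=0$ otherwise.
Then
\begin{align*}
F(\la)-Q_j(\la)&=\frac1\pi\int_0^\infty(1-\chi_j(t))\hat F(t)\cos(t\la)\,dt\\
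&=-\frac1{2\pi}\int_\RR F''(\xi-i\delta)
\big(\hat\eta_j(\xi-\la)+\hat\eta_j(\xi+\la)\big)\,d\xi .
\end{align*}
The function $\eta_j$ is smooth and supported in $[j-\frac12,\infty)$, and
$\|\eta_j\|_1+\|\eta_j''\|_1\lesssim b_j$. Hence
$|\hat\eta_j(\xi)|\lesssim b_j(1+|\xi|)^{-2}$. The convolution of $(1+|\xi|)^{-2}$ with
itself is $\lesssim(1+|\xi|)^{-2}$, so \eqref{eq:real} follows from \eqref{eq:hyp}.

Put $Q_0=0$. By \eqref{eq:real} and \eqref{eq:hyp}, the function $Q_l-Q_{l-1}\in\mE_l$ is
$\lesssim b_l$ on $\RR$ for every $l\ge1$. As $\sigma\ge\frac12>\delta$, \eqref{eq:PL}
gives
\[
|F(i\sigma)-Q_j(i\sigma)|\lesssim1+\sum_{l=1}^jb_le^{l\sigma}
\lesssim b_je^{j\sigma}\sum_{l=1}^j(1+j-l)^2e^{-(1/2-\delta)(j-l)}
\lesssim b_je^{j\sigma}.\qedhere
\]
\end{proof}

To remove the error \eqref{eq:imag} we need a Lagrange basis for the points $i\Gamma_n$.
The particular choice below matters only for the dependence on $n$.

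\begin{lem}\label{lem:lagrange}
Let $\tau=12+4\log(1+|n|)$. For every $\sigma\in\Gamma_n$ there is $\ell_\sigma\in\mE_\tau$
such that $\ell_\sigma(i\sigma)=1$, $\ell_\sigma(i\kappa)=0$ for
$\kappa\in\Gamma_n\setminus\{\sigma\}$, and $|\ell_\sigma|\le4w_{r_n}$ on $\RR$.
\end{lem}

\begin{proof}
Let $\omega(z)=(1+z^2)\big(\frac{\sin2z}{2z}\big)^2$. For real $z$,
\[
0\le\omega(z)=\cos^2z\,\Big(\frac{\sin z}z\Big)^2+\cos^2z\,\sin^2z\le1 .
\]
The even entire function
\[
E_\sigma(\la)=\frac1{1+\la^2/\sigma^2}\prod_{\kappa\in\Gamma_n}\omega(\la/\kappa)
\]
has type at most $\sum_{\kappa\in\Gamma_n}4/\kappa\le\tau$. It vanishes at $i\kappa$ for
$\kappa\in\Gamma_n\setminus\{\sigma\}$, and on $\RR$ it is bounded by
$(1+\la^2/\sigma^2)^{-1}\le2w_{r_n}(\la)$. Since $\sinh t\ge t$ for $t\ge0$,
\[
|E_\sigma(i\sigma)|\ge\prod_{\kappa\in\Gamma_n\setminus\{\sigma\}}
\Big|1-\frac{\sigma^2}{\kappa^2}\Big|.
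\]
This product only decreases if $\kappa\ne\sigma$ runs through the whole progression
$1,2,\dots$ or $\frac12,\frac32,\dots$ that contains $\Gamma_n$. By Euler's products for
$\sin\pi z$ and $\cos\pi z$, it then equals $\frac12$ or $\frac{\pi\sigma}2$, respectively.
So $|E_\sigma(i\sigma)|\ge\frac12$, and we take $\ell_\sigma=E_\sigma/E_\sigma(i\sigma)$.
\end{proof}

\begin{pro}\label{pro:approx}
For every $j\ge1$ there is $U_j\in\mE_{j+1+\tau}$ such that
\[
|F-U_j|\lesssim b_jw_{r_n}\quad\text{on }\Lambda_n .
\]
\end{pro}

\begin{proof}
Set
\[
U_j(\la)=Q_j(\la)+\sum_{\sigma\in\Gamma_n}\big(F(i\sigma)-Q_j(i\sigma)\big)\,
\frac{\cos((j+1)\la)}{\cosh((j+1)\sigma)}\,\ell_\sigma(\la).
\]
Then $U_j=F$ on $\pm i\Gamma_n$. On $\RR$, the term with index $\sigma$ is
$\lesssim b_je^{-\sigma}w_{r_n}$, by \eqref{eq:imag} and Lemma \ref{lem:lagrange}. Sum over
$\sigma$ and use \eqref{eq:real}.
\end{proof}

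\section{Multipliers of $L$ on $V_n^p$}\label{sec:mult}

Given a bounded Borel function $m$ on the spectrum of $L_n$, let
\[
m_n(s)=m\big(n^2+\gamma(s)\big),\qquad s\in S_0\cup D_n .
\]
If $m_n$ extends from $S_0$ to a function that is holomorphic inside $S_{\delta(p)}$ and
continuous on $S_{\delta(p)}$ together with its first two derivatives, we put
\[
\|m_n\|_{MH(S_{\delta(p)},2)}
=\max_{k=0,1,2}\ \sup_{s\in S_{\delta(p)}}(1+|s|)^k\,|m_n^{(k)}(s)| .
\]

\begin{thm}\label{thm:main}
Let $1<p<\infty$, $p\ne2$, and $n\in\frac12\ZZ$. If
$\|m_n\|_{MH(S_{\delta(p)},2)}<\infty$, then $T_m$ is bounded on $L^p(G)$, and
\begin{equation}\label{eq:main}
\|T_m\|_{p\to p}\le C_p(1+|n|)^{6\delta(p)}
\Big(\|m_n\|_{MH(S_{\delta(p)},2)}+\max_{s\in D_n}|m_n(s)|\Big).
\end{equation}
The maximum is read as $0$ when $D_n$ is empty.
\end{thm}

\begin{remark}
The estimate in \cite[Theorem 5.3]{RW} has the same hypothesis. It has a constant $C_{p,n}$
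in front, and the larger quantity $\sum_{s\in D_n}s|m_n(s)|$ in place of the maximum. It
therefore follows from \eqref{eq:main}.
\end{remark}

We begin the proof with some reductions. Put $F(\la)=m_n(\frac12+i\la)$ for
$|\Ima\la|\le\delta$, and $F(\pm i\sigma)=m_n(\frac12+\sigma)$ for $\sigma\in\Gamma_n$.
Then $F$ is even and $T_m=T(F)$. The adjoint of $T(F)$ corresponds to
$\overline{F(\bar\la)}$, which obeys the same bounds, so we may suppose that $p>2$.

Next, multiply $F$ by $e^{-\ve\la^2}$ in the strip, with $0<\ve\le1$, and leave it
unchanged on $\pm i\Gamma_n$. This increases the Mikhlin--H\"ormander norm by at most an
absolute factor. Letting $\ve\to0$ in \eqref{eq:fatou}, we may thus suppose that $F,F',F''$
decay rapidly. After normalization $F$ satisfies all the assumptions of Section
\ref{sec:approx}, and we must show that $\|T(F)\|_{p\to p}\lesssim(1+|n|)^{6\delta}$. We
split
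\[
F=F_{r_n}+(F-F_{r_n}).
\]

\subsection{The local part}

We prove that
\begin{equation}\label{eq:loc}
\|T(F_{r_n})\|_{p\to p}\lesssim1 .
\end{equation}
Let $\rho_l=2^{-l}r_n$ and $H_l=F_{\rho_l}-F_{\rho_{l+1}}\in\mE_{\rho_l}$. For an integer
$J\ge1$ put
\[
H=\sum_{l=0}^{J-1}H_l=F_{r_n}-F_{\rho_J}.
\]
Lemma \ref{lem:small} gives $|H_l|\lesssim w_{\rho_l}$ and $|H|\lesssim1$ on $\Lambda_n$.
By the same lemma and \eqref{eq:fatou}, it suffices to bound $T(H)$ on $V_n^p$ uniformly
in $J$.

For $f$ of $K$-type $n$, the function $y\mapsto f(y)\Phi_H(y^{-1}x)$ is right
$K$-invariant. Thus $T(H)$ acts on $V_n^2\simeq L^2(NA)$, with norm $\lesssim1$, through
the kernel
\[
k(x,y)=\sum_{l=0}^{J-1}\Phi_{H_l}(y^{-1}x),\qquad x,y\in NA .
\]
By Lemma \ref{lem:supp}, the $l$-th term vanishes if $d(x,y)>\rho_l$. When
$d(x,y)>2d(x,x')$, both $d(x,y)$ and $d(x',y)$ exceed $d(x,x')$. Only the terms with
$\rho_l>d(x,x')$ then contribute to $k(x,y)-k(x',y)$. The modulus of each such
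contribution is right $K$-invariant in $y$, so its integral over $NA$ equals its integral
over $G$. Substituting $y^{-1}$ for $y$ and using \eqref{eq:holder}, we obtain
\begin{align*}
\int_{d(x,y)>2d(x,x')}|k(x,y)-k(x',y)|\,dy
&\le\sum_{\rho_l>d(x,x')}\|\mR_x\Phi_{H_l}-\mR_{x'}\Phi_{H_l}\|_1\\
&\lesssim\sum_{\rho_l>d(x,x')}\big(d(x,x')/\rho_l\big)^{1/2}\lesssim1 .
\end{align*}

Let $B(z,R)$ denote the closed ball in $NA$ with centre $z$ and radius $R$. The balls
$B(z,2)$ are mutually isometric, and they are doubling, being bi-Lipschitz to a Euclidean
disc. On each of them $k$ is a square integrable kernel, so Theorem \ref{thm:CZ} applies.
Since $k(x,y)=0$ for $d(x,y)>1$, it gives
\[
\int_{B(z,1)}|T(H)f|^p\lesssim\int_{B(z,2)}|f|^p,\qquad z\in NA .
\]
Integrating in $z$ yields $\|T(H)f\|_p\lesssim\|f\|_p$, and \eqref{eq:loc} follows.

\subsection{The global part}

Take $U_j$, $j\ge1$, from Proposition \ref{pro:approx}, and put $U_0=F_{r_n}$. By that
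proposition and Lemma \ref{lem:small},
\[
F-F_{r_n}=\sum_{j=1}^\infty(U_j-U_{j-1})
\]
uniformly on $\Lambda_n$, where $U_j-U_{j-1}\in\mE_{j+1+\tau}$ and
$|U_j-U_{j-1}|\lesssim b_jw_{r_n}$ on $\Lambda_n$. Hence \eqref{eq:block} and
\eqref{eq:fatou} give
\[
\|T(F-F_{r_n})\|_{p\to p}
\lesssim\sum_{j=1}^\infty j^{-2}e^{-\delta j}\big((1+|n|)^2e^{j+1+\tau}\big)^\delta
\lesssim(1+|n|)^{6\delta}.
\]
Together with \eqref{eq:loc}, this proves Theorem \ref{thm:main}. \qed

\end{document}
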